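\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Strong embeddings of highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orientable strong embedding conjecture, which goes back to Haggard and Jaeger, asserts that every $2$-connected graph can be embedded in an orientable surface so that each face is bounded by a cycle. We prove the conjecture for all $n$-vertex graphs whose connectivity is at least a fixed power of $\log n$. This appears to be new even if the surface is not required to be orientable. We also show that any edge-disjoint cycles may be prescribed as faces, provided that the rest of the graph has this connectivity.
\end{abstract}

\section{Introduction}

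Several central problems in graph theory ask how far the properties of planar graphs persist on other surfaces. One such property is that every face of a $2$-connected plane graph is bounded by a cycle. These cycles form a \emph{cycle double cover}, that is, a list of cycles containing each edge exactly twice. Szekeres and Seymour conjectured in the 1970s that such a list exists without any assumption of planarity, and a proof was announced by OpenAI in July 2026 (see~\cite{Oum}).

\begin{theorem}[Cycle double cover theorem]\label{cdc}
Every bridgeless graph has a cycle double cover.
\end{theorem}

The topological question behind this theorem is still open. A $2$-cell embedding of a graph in a closed surface is \emph{strong} (also called circular or closed $2$-cell) if every face is bounded by a cycle. Haggard~\cite{Hag} conjectured in 1977 that every $2$-connected graph has a strong embedding. The following stronger form appears in Jaeger's survey~\cite{J85}.

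\begin{conjecture}[Orientable strong embedding conjecture]\label{osec}
Every $2$-connected graph has a strong embedding in an orientable surface.
\end{conjecture}

For cubic graphs, Haggard's conjecture follows from Theorem~\ref{cdc} by gluing a disc to each cycle of the cover. At a vertex of larger degree, however, the resulting space may be pinched, and then it is not a surface. This is a separate difficulty. For example, $4$-edge-connected graphs have long been known to have orientable cycle double covers~\cite{J79,J85}, but they are not known to have strong embeddings. Beyond cubic graphs and explicit families such as complete graphs, previous work has mainly concerned graphs that are close to planar. Haggard's conjecture was proved by Zha~\cite{Zha} for graphs embeddable in the double torus, by Zhang~\cite{Zhang} for graphs with no $K_5$-minor and by Robertson and Zha~\cite{RZ} for graphs with no $V_8$-minor. Ellingham and Zha~\cite{EZ} proved Conjecture~\ref{osec} for cubic projective-planar graphs.

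We do not resolve Conjecture~\ref{osec} for all $2$-connected graphs. We prove it for all graphs of polylogarithmic vertex-connectivity, with no assumption of regularity, density or expansion.

\begin{theorem}\label{main}
There is a constant $C$ such that every graph on $n\geq 3$ vertices with connectivity at least $C(\log n)^{81}$ has a strong embedding in an orientable surface.
\end{theorem}

We know of no earlier result of this kind in the literature, even for Haggard's conjecture. By standard results on connectivity~\cite{BT,Wat}, the theorem applies to every connected vertex-transitive graph of degree at least $2C(\log n)^{81}$ and, with probability tending to $1$, to the random graph $G(n,p)$ when $pn\geq 2C(\log n)^{81}$.

The proof also allows us to specify many of the faces. Orientable embeddings of dense graphs with specified faces were studied by Ellingham and Ellis-Monaghan~\cite{EE}, whose aim was to have at most two other faces. Here the other faces must be bounded by cycles.

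\begin{theorem}\label{prescribed}
There is a constant $C$ with the following property. Let $G$ be a graph on $n\geq 3$ vertices and let $\mathcal C$ be a collection of edge-disjoint cycles in $G$. Suppose that deleting the edges of these cycles leaves a graph with connectivity at least $C(\log n)^{81}$. Then $G$ has a strong embedding in an orientable surface in which each member of $\mathcal C$ bounds a face.
\end{theorem}

We construct the faces a few at a time, completing paths to cycles by means of connecting paths whose vertices have been set aside in advance. Reserved vertex sets were used in this way for cycle decompositions by Conlon, Fox and Sudakov~\cite{CFS} and by Buci\'c and Montgomery~\cite{BM}. In those problems some edges may be left over, whereas here every reserved edge must eventually be used and the faces must fit together at every vertex. As in iterative absorption (see~\cite{BGKLMO}), we therefore move the unfinished part of the embedding onto smaller and smaller sets of vertices. When only three vertices remain, a parity argument completes the embedding.

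Section~\ref{secbuild} derives Theorem~\ref{prescribed}, and hence Theorem~\ref{main}, from two main lemmas. These are proved in Sections~\ref{seccover} and~\ref{secscaffold}. Graphs are finite and simple, although auxiliary digraphs may have parallel arcs. Logarithms are to base $2$, and throughout we write $\ell=\lceil\log n\rceil+1$. Since $C$ is large, we may assume that $n$ is large. The exponent $81$ has not been optimized.

\section{Building the embedding}\label{secbuild}

We first need a way to describe a partly constructed embedding. Let $G=(V,E)$ be a connected graph on $n$ vertices with minimum degree at least $3$, and replace each edge by two opposite \emph{arcs}. A \emph{corner} at a vertex $v$ is a pair $(a,b)$ of arcs such that $a$ enters $v$ and $b$ leaves $v$. It records the decision that $b$ will follow $a$ on a face.

Let $R$ be a set of corners in which each arc occurs at most once as a first entry and at most once as a second entry. The corners chain the arcs into cyclic sequences, which we call \emph{faces}, and maximal non-cyclic sequences, which we call \emph{strands}. An arc that lies in no corner is a strand by itself. The \emph{link} at $v$ is the digraph whose vertices are the edges at $v$, in which the edge of $a$ points to the edge of $b$ for each corner $(a,b)\in R$ at $v$. Its components are directed paths and cycles. We call $v$ \emph{open} if its link has no cycle (loops count as cycles) and \emph{closed} if its link is a single cycle through all the edges at $v$. We call $R$ \emph{good} if every vertex is open or closed and no face visits a vertex twice.

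Suppose that $R$ is good and all vertices are closed. Then the links form a rotation system, so they define a $2$-cell embedding of $G$ in an orientable surface whose facial walks are the faces of $R$ (see~\cite{MT}). No face has length two, as this would give a loop in a link. Hence the embedding is strong. Our aim is to reach this situation by adding corners.

Let $v$ be open. Each component $e_1\dots e_j$ of its link determines two strands: the strand $P$ that ends by entering $v$ along $e_j$, and the strand $Q$ that starts by leaving $v$ along $e_1$. We call $P$ and $Q$ \emph{partners at $v$}. This pairs the strands ending at $v$ with those starting at $v$. To \emph{join} one strand to another is to add the corner formed by the last arc of the first and the first arc of the second. We will use two immediate observations.
\begin{itemize}
\item If $(P,Q')$ and $(P',Q)$ are different pairs of partners at $v$, then joining $P$ to $Q$ merges two paths of the link. The vertex $v$ stays open, and $P'$ and $Q'$ become partners at $v$.
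\item If $(P_1,Q_1),\dots,(P_d,Q_d)$ are all the pairs of partners at $v$, in any order, then joining $P_j$ to $Q_{j+1}$ for every $j$ (modulo $d$) closes $v$.
\end{itemize}

We regard a set of strands as a digraph, with each strand directed from its first vertex to its last. The set is \emph{balanced} if every vertex has equal in-degree and out-degree. The set of all strands is always balanced. For $W\subseteq V$, a \emph{$W$-strand} is a strand which is a path with two distinct ends in $W$ and no internal vertex in $W$. To \emph{seal} a set of strands is to join its members into faces so that the set of corners stays good and every open vertex stays open. This leaves all other strands unchanged, although their partners may change.

\begin{lemma}\label{seal}
If $R$ is good, then any balanced set of internally disjoint $W$-strands, no two of which are partners, can be sealed.
\end{lemma}

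\begin{proof}
Decompose the corresponding digraph into directed cycles in any way and join the strands along these cycles. No new face repeats a vertex. Since no two of the strands are partners, each path in a link is involved in at most one new corner, so no link acquires a cycle.
\end{proof}

Our first main lemma seals an arbitrary balanced set of $W$-strands with the help of a well-connected reserve, and it allows the strands to intersect in small groups. For a sufficiently large even integer constant $c$, put
\[r(g)=24g\ell \qquad\mbox{and}\qquad m(g)=cg^3\ell^4.\]

\begin{lemma}\label{cover}
Let $R$ be good, let $W$ be a set of at least two vertices, let $g$ be a power of $2$ and let $r=r(g)$. Suppose that $L,B_1,\dots,B_r$ are disjoint balanced sets of $W$-strands such that
\begin{itemize}
\item each $B_s$, with directions ignored, contains $m(g)$ edge-disjoint trees with vertex set $W$, and
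\item $L$ is partitioned into groups of size at most $g$, and two strands of $L\cup B_1\cup\dots\cup B_r$ share an internal vertex only if they lie in the same group.
\end{itemize}
Then there is $B\subseteq B_1\cup\dots\cup B_r$ such that $L\cup B$ can be sealed.
\end{lemma}

The second main lemma supplies the reserves, on a sequence of vertex sets that shrinks to size three.

\begin{lemma}\label{scaffold}
There is a constant $C'$ with the following property. Let $t\geq 3$ be an integer and let $G_0$ be a graph on a set $V$ of $n$ vertices with connectivity at least $C't^3\ell^6$. Then, for some $1\leq q\leq 6\ell$, there are sets $V=W_0\supseteq W_1\supseteq\dots\supseteq W_{q+1}$ with $|W_{q+1}|=3$ and families $\mathcal P_0,\dots,\mathcal P_{q+1}$ of paths in $G_0$, all these paths being pairwise edge-disjoint, such that the following hold.
\begin{enumerate}
\item[(a)] Each path in $\mathcal P_i$ has two distinct ends in $W_i$. The paths in $\mathcal P_0$ are single edges. The remaining paths are pairwise internally disjoint and have no internal vertex in $W_1$.
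\item[(b)] For $0\leq i\leq q$, if each path is regarded as an edge between its ends, then $\mathcal P_i$ is partitioned into trees $T_{i,1},\dots,T_{i,t}$ with vertex set $W_i$. Each $x\in W_i\setminus W_{i+1}$ is a leaf of all these trees, its neighbors lie in $W_{i+1}$, and its neighbors in any three consecutive trees are distinct.
\item[(c)] $\mathcal P_{q+1}$ consists of $20$ paths between each pair of vertices of $W_{q+1}$.
\end{enumerate}
\end{lemma}

When we close a vertex, we must avoid creating a strand whose two ends coincide. The next lemma shows that this is possible if the strands at that vertex are reasonably spread out.

\begin{lemma}\label{close}
Let $R$ be good and let $x$ be an open vertex with $d$ pairs of partners. Suppose that no strand has both ends at $x$ and that each vertex is the other end of at most $d-2$ of the $2d$ strands at $x$. Then $x$ can be closed so that each of the $d$ strands created has distinct ends.
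\end{lemma}

\begin{proof}
Note that $d\geq 3$. Let the pairs be $(P_j,Q_j)$ for $1\leq j\leq d$. Form a digraph on $\{1,\dots,d\}$ in which, for $j\neq k$, there is an arc from $j$ to $k$ unless the first vertex of $P_j$ is the last vertex of $Q_k$. If this arc is missing, the hypothesis applied to that common vertex gives
\[d^+(j)+d^-(k)\geq 2(d-1)-(d-2)=d.\]
Woodall~\cite{Woo} proved that a digraph on $d\geq 2$ vertices has a directed Hamilton cycle if $d^+(j)+d^-(k)\geq d$ whenever $j\neq k$ and there is no arc from $j$ to $k$. We close $x$ in the order given by this cycle.
\end{proof}

The last three vertices need separate treatment, since Euler's formula restricts the parity of the number of faces.

\begin{lemma}\label{three}
Let $R$ be good, with exactly three open vertices $u,v,w$. Suppose that the strands are internally disjoint $\{u,v,w\}$-strands and that there are at least $10$ from each of these vertices to each of the other two. Then $R$ extends to a good set of corners in which all vertices are closed.
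\end{lemma}

\begin{proof}
Write $a_{xy}$ for the current number of strands from $x$ to $y$. By balance,
\[a_{uv}-a_{vu}=a_{vw}-a_{wv}=a_{wu}-a_{uw},\]
and by symmetry we may assume that this difference is non-negative. While it is positive, choose strands from $u$ to $v$, from $v$ to $w$ and from $w$ to $u$, no two of them partners, and seal them by Lemma~\ref{seal}. We can do this because at most two strands are excluded at each choice. We may thus assume that $a_{xy}=a_{yx}\geq 10$ for all distinct $x,y\in\{u,v,w\}$.

Call a pair of partners at $w$ \emph{special} if its two strands have the same other end. If there is no special pair, seal a strand from $u$ to $w$ together with a strand from $w$ to $u$ which is not its partner at either end. Their former partners at $w$ both have other end $v$, and they now form a special pair. Fix one special pair. For $y\in\{u,v\}$, as long as $a_{yw}\geq 4$, we can seal two opposite strands between $y$ and $w$ without using this pair. Hence, for either choice of $s\in\{3,4\}$, we can arrange that $a_{uw}=a_{vw}=s$ and that the special pair survives. We will choose $s$ below.

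We now close $w$. Put $\bar u=v$ and $\bar v=u$. For each pair $(P,Q)$ of partners at $w$, where $P$ starts at $y$ and $Q$ ends at $z$, draw an arc from $\bar z$ to $y$. This gives a digraph on $\{u,v\}$, possibly with loops, in which all in-degrees and out-degrees are $s$. It is connected because of the special pair, so it has an Euler tour. Closing $w$ in the order of this tour creates $s$ strands from $u$ to $v$ and $s$ strands from $v$ to $u$, all passing through $w$. Seal each of these in turn with an opposite strand that avoids $w$ and is not its partner. There remain $b\geq 6$ strands in each direction between $u$ and $v$, which we will join in pairs to form $b$ faces.

If we take $s=3$ in place of $s=4$, then two more faces are sealed before $w$ is closed, two fewer are sealed afterwards, and $b$ increases by one. We may therefore choose $s$ so that the final number $F$ of faces satisfies
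\begin{equation}\label{parity}
n+|E|+F\equiv 0 \pmod 2.
\end{equation}

Label the remaining strands from $u$ to $v$ as $P_1,\dots,P_b$ and those from $v$ to $u$ as $Q_1,\dots,Q_b$, with $P_j$ and $Q_j$ partners at $v$. Let $P_{\pi(j)}$ be the partner of $Q_j$ at $u$. For a permutation $\mu$, consider forming a face from $P_j$ and $Q_{\mu(j)}$ for each $j$. None of these faces repeats a vertex. The cycles of the link at $v$ correspond to those of $\mu$, and the cycles of the link at $u$ to those of $(\mu\pi)^{-1}$. So it suffices to choose $\mu$ such that $\mu$ and $\mu\pi$ are both $b$-cycles.

We claim that $\pi$ is even. Take any $b$-cycle $\mu$, add the corresponding corners, and let $\kappa$ be the number of cycles of $\mu\pi$. Let $\phi$ send each arc to the next arc on its face and let $\rho$ reverse each arc. Then $\phi$ has $F$ cycles and $\rho$ has $|E|$ cycles. The cycles of $\rho\phi$ correspond to the cycles in the links, of which there are $n-1+\kappa$. As the number of arcs is even, comparing signs gives $n-1+\kappa\equiv |E|+F\pmod 2$. By~\eqref{parity}, $\kappa$ is odd. Thus $\mu\pi$ has the same sign as $\mu$, proving the claim.

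Every even permutation of $b$ letters is a product of two $b$-cycles (see~\cite{Ber}). Writing $\pi=\alpha\beta$ in this way, we take $\mu=\alpha^{-1}$.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Theorem~\ref{prescribed}]
Let $a=r(1)m(1)=O(\ell^5)$, let $g$ be the power of $2$ with $4a\leq g<8a$ and let $t=12r(g)m(g)=O(\ell^{25})$. Since $t^3\ell^6=O(\ell^{81})$, we may apply Lemma~\ref{scaffold} to the graph $G_0$ obtained by deleting the edges of $\mathcal C$. Put $X_i=W_i\setminus W_{i+1}$.

\medskip\noindent\emph{The reserves.}
Given an even number $m$ and $m+1$ edge-disjoint trees on a common vertex set, we form a \emph{block of width $m$} as follows. Take the union of the first $m$ trees, add the subgraph of the last tree which has the same set of odd-degree vertices, and give the result an Eulerian orientation. A block is balanced and contains $m$ edge-disjoint spanning trees. A vertex which is a leaf in all $m+1$ trees is incident in the block only with its $m$ edges from the first $m$ trees.

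For each $0\leq i\leq q$, use disjoint runs of consecutive trees from $T_{i,1},\dots,T_{i,t}$ to form
\begin{itemize}
\item blocks $A_{i,1},\dots,A_{i,r(1)}$ of width $m(1)$ on $W_i$,
\item a block $D_i$ of width $6a$ on $W_i$, and
\item blocks $B_{i,1},\dots,B_{i,r(g)}$ of width $m(g)$ on $W_{i+1}$, using trees from which the leaves in $X_i$ have been deleted.
\end{itemize}
This takes at most $9a+2r(g)m(g)\leq t$ trees. Each arc of a block represents a directed path in $G_0$, which we call a \emph{reserved path of level $i$}. The reserved paths of level $q+1$ are those of $\mathcal P_{q+1}$, oriented so that there are $10$ in each direction between each pair of vertices.

Orient each cycle of $\mathcal C$. We start with the corners along these directed cycles and the corners at the internal vertices of the reserved paths. As all these paths and cycles are edge-disjoint, every link is a matching. So this set of corners is good and all vertices are open. Its faces are the members of $\mathcal C$, each reserved path is a strand, and all other strands are single arcs.

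\medskip\noindent\emph{The iteration.}
We proceed in stages $i=0,\dots,q$, only ever adding corners. Before stage $i$ the following will hold.
\begin{quote}
The set of corners is good and $W_i$ is the set of open vertices. The strands are the reserved paths of levels at least $i$, together with a set $L_i$ of $W_i$-strands. Each member of $L_i$ is a single arc or a reserved path of level $i-1$.
\end{quote}
This is true for $i=0$. It implies that all strands are internally disjoint, by Lemma~\ref{scaffold}(a). It also implies that $L_i$ is balanced, since the reserved paths of each level form a balanced set. Stage $i$ has three steps.

First, apply Lemma~\ref{cover} on $W_i$, with groups of size $1$, to seal $L_i$ together with some of the strands in the blocks $A_{i,s}$.

Second, we close each $x\in X_i$. The strands with an end at $x$ are now $6a$ strands of $D_i$ and some number $e\leq a$ of strands from the blocks $A_{i,s}$. All their other ends lie in $W_{i+1}$. There are $d=3a+e/2$ pairs of partners at $x$. By Lemma~\ref{scaffold}(b), each vertex is the other end of at most $2a+e\leq d-2$ of these strands, so we may close $x$ by Lemma~\ref{close}. This creates no face and does not affect the strands at other vertices of $X_i$. It creates $d\leq g$ new $W_{i+1}$-strands, any two of which have only $x$ as a common internal vertex.

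Third, let $L$ be the set of all strands that are neither in a block $B_{i,s}$ nor reserved at a level above $i$. This is a balanced set of $W_{i+1}$-strands. For each $x\in X_i$, let the strands created at $x$ form a group, and let each other member of $L$ form a group by itself. Lemma~\ref{cover}, applied on $W_{i+1}$, seals $L$ together with some of the strands in the blocks $B_{i,s}$. Let $L_{i+1}$ consist of the unused strands of these blocks. The required statement now holds for $i+1$.

After stage $q$, the hypotheses of Lemma~\ref{three} hold with $\{u,v,w\}=W_{q+1}$. We obtain a good set of corners in which all vertices are closed and every member of $\mathcal C$ is a face.
\end{proof}

\section{Proof of Lemma~\ref{cover}}\label{seccover}

We will seal $L$ in $r$ rounds. In each round we select a fixed proportion of the remaining strands, with no two partners or in the same group, and correct their imbalance by a flow in one of the sets $B_s$. Independent random selection is not accurate enough, because $L$ may have far more strands across some cut than $B_s$ has. We use instead the following theorem of Bansal, Dadush, Garg and Lovett~\cite{BDGL}. All norms in this section are Euclidean.

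\begin{theorem}[Bansal--Dadush--Garg--Lovett]\label{gsw}
For any vectors $v_1,\dots,v_k\in\mathbb R^N$ of norm at most $1$, there is a probability distribution on signs $(\epsilon_1,\dots,\epsilon_k)\in\{-1,1\}^k$ such that $Z=\sum_j\epsilon_jv_j$ satisfies $\mathbb E\, e^{\langle\theta,Z\rangle}\leq e^{20\|\theta\|^2}$ for every $\theta\in\mathbb R^N$.
\end{theorem}

By multiplying all the signs by one independent uniform sign, we may assume that each $\epsilon_j$ is uniform. Repeated halving then gives the selection procedure that we need.

\begin{lemma}\label{select}
Let $g$ be a power of $2$ and let $p=1/(8g)$. Let $D$ be a finite set partitioned into groups of size at most $g$, let $\Gamma$ be a graph on $D$ of maximum degree at most $2$, and let $w_P$, for $P\in D$, be vectors of norm at most $1$. Then there is a random set $D'\subseteq D$ which is independent in $\Gamma$, meets each group at most once and contains each element with probability $p$, such that $Z=\sum_{P\in D'}w_P-p\sum_{P\in D}w_P$ satisfies
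\[\mathbb P\big(|\langle\theta,Z\rangle|>\lambda\big)\leq 2\exp\left(-\frac{\lambda^2}{120\|\theta\|^2}\right)\]
for all $\theta\neq 0$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Given a subset of $D$ and a matching on it, we \emph{halve} the subset as follows. Apply Theorem~\ref{gsw} to the vectors $(w_P-w_Q)/2$, one for each matched pair $PQ$, and $w_P/2$, one for each unmatched $P$. From a matched pair keep $P$ if its sign is positive and $Q$ otherwise. Keep an unmatched element if its sign is positive. Each element is kept with probability $1/2$, and the signed sum equals the sum of the kept vectors minus half the sum over the whole subset.

Starting from $D$, halve $h=3+\log g$ times. Split the edges of $\Gamma$ into three matchings and use their surviving pairs in the first three halvings. In each later halving, pair up the survivors within each group, leaving at most one per group unmatched. The final set $D'$ is independent, meets each group at most once and contains each element with probability $2^{-h}=p$. If $Z_j$ is the signed sum in the $j$th halving, then $Z=\sum_{j=1}^h2^{j-h}Z_j$. Taking conditional expectations one halving at a time gives
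\[\mathbb E\, e^{\langle\theta,Z\rangle}\leq \exp\Big(20\|\theta\|^2\sum_{j=1}^h4^{j-h}\Big)\leq e^{30\|\theta\|^2}.\]
The tail bound follows from Markov's inequality, with $\pm\lambda\theta/(60\|\theta\|^2)$ in place of $\theta$.
\end{proof}

We also use two classical facts. The first is that, in a connected multigraph with at most $n$ vertices and minimum cut size $k$, the number of cuts of size at most $jk$ is at most $n^{2j}$ for each positive integer $j$~\cite{KS}. As in Karger's work on sampling~\cite{Kar}, this permits a union bound over all cuts. The second is Hoffman's circulation theorem~\cite{Hof}. Given integer lower and upper bounds on the arcs of a digraph, with no lower bound exceeding the corresponding upper bound, there is an integer circulation within these bounds provided that, for every vertex set, the sum of the lower bounds on the arcs leaving it is at most the sum of the upper bounds on the arcs entering it.

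\begin{proof}[Proof of Lemma~\ref{cover}]
Put $m=m(g)$, $p=1/(8g)$ and $\delta=pm/8$. For a set $D$ of $W$-strands and $Y\subseteq W$, let $\partial D(Y)$ be the number of strands of $D$ leaving $Y$ minus the number entering $Y$. This is additive in both $D$ and $Y$, and $\partial D(W)=0$.

Fix $m$ edge-disjoint spanning trees in each $B_s$ and root all $rm$ trees. For an edge $e$ of one of them, let $Y_e$ be the set of vertices that $e$ separates from the root. There are fewer than $n^2$ such edges, as there are fewer than $n^2$ strands. For the same reason, $r<n^2$ and $|L|<n^2$.

For each tree, order $W$ by depth-first search from the root, so that each $Y_e$ is an interval. Call an interval \emph{dyadic} if it consists of the positions $k2^j+1,\dots,(k+1)2^j$ for some integers $j,k\geq 0$. In each order, a vertex lies in at most $\ell$ dyadic intervals and every interval is a disjoint union of at most $2\ell$ of them.

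Consider a Euclidean space with a coordinate for each pair consisting of a tree and a dyadic interval in its order, and a further coordinate for each strand in $B_1\cup\dots\cup B_r$. For $P\in B_1\cup\dots\cup B_r$, let $w_P$ be the unit vector in its own coordinate. For $P\in L$, let $w_P$ have entry $\partial\{P\}(Y)/\sqrt{2rm\ell}$ in each coordinate corresponding to a dyadic interval $Y$, and zero elsewhere. At most $2rm\ell$ of these entries are non-zero, so $\|w_P\|\leq 1$.

Let $L_1=L$. In round $s$, let $L_s$ be the part of $L$ not yet sealed and apply Lemma~\ref{select} to $D=L_s\cup B_s$. Here $\Gamma$ joins the strands which are currently partners, and each member of $B_s$ is a group by itself. Put $I_s=D'\cap L_s$ and $J_s=D'\cap B_s$. Let $b_s(Y)$ be the number of strands of $B_s$ with exactly one end in $Y$. We say that the round \emph{succeeds} if
\begin{enumerate}
\item[(i)] $|\partial I_s(Y_e)-p\,\partial L_s(Y_e)|\leq\delta$ for every edge $e$ of each of the $rm$ trees, and
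\item[(ii)] at least $p\,b_s(Y)/4$ strands of $J_s$ enter $Y$, for every $Y\subseteq W$.
\end{enumerate}
If a round fails, we stop.

We first show that, whatever happened earlier, a round fails with probability at most $n^{-7}$. Splitting $Y_e$ into dyadic intervals expresses the difference in (i) as $\langle\theta,Z\rangle$ with $\|\theta\|^2\leq 4rm\ell^2$. Since
\[\frac{\delta^2}{4rm\ell^2}=\frac{p^2m}{256r\ell^2}\geq 2^{-19}c\ell\]
and $c$ is large, (i) fails for a given $e$ with probability at most $n^{-10}$. In (ii), we may assume that $Y$ is a non-empty proper subset of $W$, so $b_s(Y)\geq m$. As $B_s$ is balanced, exactly $b_s(Y)/2$ of its strands enter $Y$. Take $\theta$ to be the sum of their unit vectors and $\lambda=p\,b_s(Y)/4$. If $jm\leq b_s(Y)<(j+1)m$, then (ii) fails for $Y$ with probability at most
\[2\exp\big(-p^2b_s(Y)/960\big)\leq n^{-20j}.\]
There are at most $2n^{2j+2}$ such sets $Y$. The round therefore fails with probability at most $n^{-8}+\sum_{j\geq 1}2n^{2-18j}\leq n^{-7}$.

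Suppose now that rounds $1,\dots,s$ succeed. We show that $I_s$ can be sealed together with part of $J_s$, so that $L_{s+1}=L_s\setminus I_s$. Since $L$ is balanced, $\partial L_1=0$. For $j<s$, condition (i) gives $|\partial L_{j+1}(Y_e)|\leq(1-p)|\partial L_j(Y_e)|+\delta$. Hence $|\partial L_s(Y_e)|\leq\delta/p$ and, by (i) again,
\[|\partial I_s(Y_e)|\leq 2\delta\]
for every tree edge $e$. Given $Y\subseteq W$, one of the $m$ trees in $B_s$ has at most $b_s(Y)/m$ edges between $Y$ and $W\setminus Y$. Up to an additive constant, the indicator function of $Y$ is a signed sum of the indicator functions of $Y_e$ over these edges. It follows that
\[\partial I_s(Y)\leq 2\delta\,\frac{b_s(Y)}{m}=\frac{p\,b_s(Y)}{4}.\]
Give the strands of $I_s$ lower and upper bound $1$, and those of $J_s$ lower bound $0$ and upper bound $1$. The last inequality and (ii) verify Hoffman's condition, so there is $J_s'\subseteq J_s$ for which $I_s\cup J_s'$ is balanced. This set contains no two partners and no two strands from one group, so Lemma~\ref{seal} seals it.

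Finally, in each round that takes place, each remaining strand of $L$ is selected with conditional probability $p$. The probability that some round fails or some strand of $L$ is never selected is thus at most
\[rn^{-7}+|L|(1-p)^r\leq n^{-5}+n^2e^{-3\ell}<1.\]
Any other outcome seals $L$ together with $B=J_1'\cup\dots\cup J_r'$.
\end{proof}

\section{Proof of Lemma~\ref{scaffold}}\label{secscaffold}

A set of vertices is a \emph{connected dominating set} if it induces a connected subgraph and every other vertex has a neighbor in it. Connectivity enters our proof only through the following theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}.

\begin{theorem}[Censor-Hillel et al.]\label{cds}
Every $k$-connected graph on $n$ vertices has $\Omega(k/\log^2n)$ disjoint connected dominating sets.
\end{theorem}

We convert these sets into edge-disjoint spanning trees with disjoint sets of internal vertices. Such trees are called completely independent, and their close relation to connected dominating sets is well known (see Hasunuma~\cite{Has}).

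\begin{lemma}\label{trees}
If a graph has $2N$ disjoint connected dominating sets, then it has a vertex partition $V_1,\dots,V_N$ and edge-disjoint spanning trees $F_1,\dots,F_N$ such that every vertex outside $V_j$ is a leaf of $F_j$ with its neighbor in $V_j$.
\end{lemma}

\begin{proof}
Label the sets $S_j^\alpha$, where $1\leq j\leq N$ and $\alpha\in\{0,1\}$. By adding all remaining vertices to one of them, we may assume that they partition the vertex set. Let $V_j=S_j^0\cup S_j^1$, which induces a connected subgraph. To form $F_j$, take a spanning tree of this subgraph and attach each vertex of $S_i^\alpha$ to a neighbor in $S_j^\alpha$ if $i<j$, and to a neighbor in $S_j^{1-\alpha}$ if $i>j$. For $i<j$, only $F_i$ and $F_j$ use edges between $V_i$ and $V_j$. The edges used by $F_j$ join sets with equal superscripts and those used by $F_i$ join sets with different superscripts, so the trees are edge-disjoint.
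\end{proof}

Fix such a partition and such trees. The next lemma connects a constant proportion of any large set $U$ to other vertices by many disjoint paths. We cannot insist that these paths end in $U$, as one sees when $U$ lies in the large side of a very unbalanced complete bipartite graph. However, a small set $H$ of additional ends is enough.

\begin{lemma}\label{shrink}
Let $f$ be a positive integer and let $U$ be a set of at least $8f$ vertices. Let $\mathcal J$ be a set of $64f^3$ indices such that $V^*=\bigcup_{j\in\mathcal J}V_j$ is disjoint from $U$. Then there are sets $X\subseteq U$ and $H\subseteq V^*$ with $|X|\geq|U|/4$ and $|H|\leq|U|/8$ and, for each $x\in X$, a family of $f$ paths from $x$ to distinct vertices of $(U\setminus X)\cup H$. All these paths are pairwise edge-disjoint and internally disjoint, and each lies in some $F_j$ with $j\in\mathcal J$ and has its internal vertices in $V^*\setminus H$.
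\end{lemma}

\begin{proof}
We build a simple graph $\Gamma$ on $U\cup H$ whose edges represent paths, starting with $H=\emptyset$ and no edges. Vertices of $U$ will have degree at most $2f$, and we call those of degree exactly $2f$ \emph{full}. While fewer than half the vertices of $U$ are full, perform the following step with a new index $j\in\mathcal J$.

Among the vertices of $U$ that are not full, choose greedily an independent set $I$ of $\Gamma$ with $|I|\geq|U|/(4f)\geq 2$. The vertices of $I$ are leaves of $F_j$, so the interior of the path in $F_j$ between any two of them is a non-empty path in $V_j$. Let $\nu\geq 1$ be the maximum number of pairwise disjoint such interiors. Then there is a set $H'\subseteq V_j$ of at most $\nu$ vertices meeting all of them. Indeed, root $F_j$ and repeatedly choose an interior not yet met whose top vertex is as deep as possible, adding this top vertex to $H'$. The chosen interiors are pairwise disjoint.

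If $\nu\geq|I|/(16f)$, add to $\Gamma$ the edges representing $\nu$ paths with disjoint interiors. These edges form a matching on $I$, since the vertices of $I$ are leaves. Otherwise, add $H'$ to $H$ and, for each $x\in I$, add an edge representing a shortest path in $F_j$ from $x$ to $H'$. The vertices of $I$ lie in different components of $F_j-H'$, so these paths are edge-disjoint and internally disjoint, with interiors in $V_j\setminus H'$. In both cases $\Gamma$ stays simple and the degrees in $U$ stay at most $2f$.

Each step increases the sum of the degrees in $U$ by at least $|U|/(32f^2)$. This sum never exceeds $2f|U|$, so there are at most $64f^3$ steps. A step of the second kind increases the sum by $|I|$ and adds fewer than $|I|/(16f)$ vertices to $H$. Hence $|H|\leq 2f|U|/(16f)=|U|/8$.

When the process ends, take a maximum cut of $\Gamma[U]$, so that each vertex has at most $f$ neighbors on its own side. One side contains at least $|U|/4$ full vertices. Let $X$ be the set of these vertices. Each of them has at least $f$ neighbors outside $X$, and the corresponding paths are as required.
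\end{proof}

It remains to iterate this lemma and to assemble the paths into trees.

\begin{proof}[Proof of Lemma~\ref{scaffold}]
Let $f=6\ell t$ and $N=500\ell f^3$. If $C'$ is large enough, Theorem~\ref{cds} and Lemma~\ref{trees} give sets $V_1,\dots,V_N$ and trees $F_1,\dots,F_N$ in $G_0$. Put $T_{0,j}=F_j$ for $1\leq j\leq t$, let $\mathcal P_0$ consist of their edges, and let $U_1=V_1\cup\dots\cup V_t$.

While $|U_i|\geq 8f$, apply Lemma~\ref{shrink} to $U_i$ with $64f^3$ unused indices. Call the resulting sets $X_i$ and $H_i$, and put $U_{i+1}=(U_i\setminus X_i)\cup H_i$. The lemma applies because $U_i$ lies in the union of the sets $V_j$ whose indices have already been used. We have $f\leq|U_{i+1}|\leq\frac78|U_i|$, so we arrive at a set $U_q$ with $q\leq 6\ell$ and $3\leq|U_q|<8f$.

Choose distinct $u,v,w\in U_q$, and put $U_{q+1}=\{u,v,w\}$ and $X_q=U_q\setminus U_{q+1}$. Any unused tree $F_j$ contains a path between any two given vertices of $U_q$, with interior in $V_j$. Using a new tree for every path, give each $x\in X_q$ a list of $f$ paths from $x$ whose other ends are $u,v,w,u,v,w,\dots$ in turn. In the same way, give each of $u$ and $v$ a list of $f$ paths to $w$, and choose the $60$ paths of $\mathcal P_{q+1}$. Altogether we have used at most $t+384\ell f^3+8f^2+2f+60\leq N$ trees.

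The sets $X_1,\dots,X_q,U_{q+1}$ are disjoint. For $1\leq i\leq q+1$, let
\[W_i=X_i\cup\dots\cup X_q\cup U_{q+1}.\]
Then $U_i\subseteq W_i$ and $W_1=U_1\cup H_1\cup\dots\cup H_{q-1}$. In particular, none of our paths has an internal vertex in $W_1$. They are pairwise edge-disjoint and internally disjoint by Lemma~\ref{shrink} and the use of different trees.

For $1\leq i\leq q$, each $x\in X_i$ now has a list of $f$ paths to $W_{i+1}$ in which any three consecutive paths end at distinct vertices. For $1\leq j\leq t$, let $T_{i,j}$ consist of the path in position $(i-1)t+j\leq f$ on the list of each vertex of $W_i\setminus\{w\}$. Following these $|W_i|-1$ paths leads from any vertex of $W_i$ to $w$, so they form a tree on $W_i$. None of them leads to a vertex of $X_i$, so the vertices of $X_i$ are leaves. Let $\mathcal P_i$ be the union of these $t$ trees. Then (a) and (c) hold, as does (b) for $i\geq 1$. For $i=0$, a vertex outside $W_1$ is a leaf of $T_{0,j}$ with its neighbor in $V_j\subseteq W_1$, and these neighbors are distinct for different $j$. So (b) holds in this case too.
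\end{proof}

\section{Concluding remarks}

The embedding in Theorem~\ref{main} can be chosen to have few faces. Knierim, Larcher, Martinsson and Noever~\cite{KLMN} showed that an Eulerian digraph on $n$ vertices without parallel arcs decomposes into $O(n\log n)$ directed cycles. Using such a decomposition in each of the $r(1)$ rounds of the first step of stage $0$ creates $O(n\ell^2)$ faces. Every later face contains a reserved path, and there are $O(qtn)=O(n\ell^{26})$ of these. The number of faces is therefore $o(|E|)$. By Euler's formula, the genus is $(\frac12-o(1))|E|$, which is asymptotically the largest possible for any $2$-cell embedding of $G$.

A natural next step towards Conjecture~\ref{osec} would be to show that a sufficiently large constant connectivity suffices. Our argument loses logarithmic factors in several places. There are logarithmically many stages, each stage has at least logarithmically many rounds, and each round uses its own reserve. Moreover, no constant connectivity guarantees even two trees as in Lemma~\ref{trees}~\cite{Pet}, so a constant bound would require a different construction of the reserves.

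\end{document}
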